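\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\proj}{proj}
\newcommand{\sA}{\mathbb A}
\newcommand{\sH}{\mathbb H}
\newcommand{\sD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z_2}
\newcommand{\cK}{\mathcal K}
\newcommand{\oK}{\overrightarrow{\mathcal K}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Bool}{\mathscr B}
\newcommand{\Projs}{\mathscr P}
\newcommand{\CSPinj}{\CSP_{\mathrm{Inj}}}
\newcommand{\up}{\mathord{\uparrow}}

\begin{document}

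\title[Putting the order to work]{Putting the order to work:\\
a short proof of the dichotomy for hypergraph CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mottet, Nagy and Pinsker found a polynomial-time algorithm for a class of
satisfiability problems over uniform hypergraphs, and derived from it a
P/NP-complete dichotomy. We give short proofs of both results. Their algorithm
is replaced by a three-step procedure that alternates Gaussian elimination with
the identification of variables. For hardness, we show directly that in the
absence of a Schaefer operation, every polymorphism copies the hyperedges of one
of its arguments up to a switching. Neither model-complete cores nor smooth
approximations are used. The dichotomy is obtained for the first-order reducts of
every finitely bounded homogeneous hypergraph of arity at least three whose
expansion by a free linear order is Ramsey; the primitivity hypothesis of the
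original theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Schaefer~\cite{Schaefer} classified the Boolean satisfiability problems by their
complexity, and Bodirsky and Pinsker~\cite{BP} did the same for problems whose
unknown is a graph. Mottet, Nagy and Pinsker~\cite{MNP} extended this programme to
$\ell$-uniform hypergraphs, or \emph{$\ell$-hypergraphs} for short. Fix a class
$\cK$ of finite $\ell$-hypergraphs and a finite set $\Psi$ of quantifier-free
formulas built from equality and the hyperedge relation $E$. The problem
$\ell$-Hypergraph-SAT$(\Psi,\cK)$ asks whether a given conjunction of formulas
from $\Psi$, with variables substituted, can be satisfied in a member of $\cK$.
The main examples are the class $\cK^\ell_{\mathrm{all}}$ of all finite
$\ell$-hypergraphs and the class $\cK^\ell_r$ of those without a clique on $r$
vertices.

\begin{theorem}[\cite{MNP}]\label{thm:sat}
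Let $r>\ell\geq3$ and $\cK\in\{\cK^\ell_{\mathrm{all}},\cK^\ell_r\}$. For every
$\Psi$, the problem $\ell$-Hypergraph-SAT$(\Psi,\cK)$ is in P or NP-complete, and
the case that applies can be computed from $\Psi$.
\end{theorem}

This theorem rests on two general results of~\cite{MNP}, an algorithm and an
algebraic dichotomy. The purpose of this article is to give simpler proofs of
both.

\subsection{Translation into constraint satisfaction}

Write $\oK$ for the class of all linearly ordered members of $\cK$. If $\oK$ is an
amalgamation class, then $\cK$ has a Fra\"iss\'e limit $\sH=(H;E)$. The formulas in
$\Psi$ define a first-order reduct $\sA$ of $\sH$, and
$\ell$-Hypergraph-SAT$(\Psi,\cK)$ is the constraint satisfaction problem
$\CSP(\sA)$. Let $I$ be the set of injective $\ell$-tuples over $H$. The remaining
notions in the next two statements are defined in Section~\ref{sec:prelim}.

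\begin{theorem}[\cite{MNP}]\label{thm:algo}
Let $\ell\geq3$, let $\cK$ be a finitely bounded class of $\ell$-hypergraphs for
which $\oK$ is an amalgamation class, and let $\sA$ be a first-order reduct of
$\sH$ with $I\trianglelefteq_{\sA}H^\ell$. If $\sA$ admits an injective linear
symmetry, or if $\CSPinj(\sA)$ has bounded width, then $\CSP(\sA)$ is in P.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $\ell\geq3$, let $\cK$ be a finitely bounded strong amalgamation class of
$\ell$-hypergraphs for which $\oK$ is Ramsey, and let $\sA$ be a first-order reduct
of $\sH$. Exactly one of the following holds, and it is decidable from $\sA$ which
one.
\begin{enumerate}
\item There is no uniformly continuous minion homomorphism from $\Pol(\sA)$ to the
clone $\Projs$ of projections, and $\CSP(\sA)$ is in P.
\item There is such a homomorphism, and $\CSP(\sA)$ is NP-complete.
\end{enumerate}
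\end{theorem}

In~\cite{MNP}, Theorem~\ref{thm:dichotomy} is stated under the further assumption
that $\sH$ is $n$-``primitive'' for all $n$. The classes in Theorem~\ref{thm:sat}
satisfy the hypotheses of Theorem~\ref{thm:dichotomy} by the theorem of
Ne\v set\v ril and R\"odl~\cite{NR}. Hence Theorem~\ref{thm:sat} follows, together
with its algebraic form.

\subsection{Related work}

Theorem~\ref{thm:dichotomy} is a case of the Bodirsky--Pinsker
conjecture~\cite{BPP}, which proposes an infinite-domain version of the dichotomy
of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Homogeneous graphs were treated
in~\cite{BP,BMPP}, and again in~\cite{MP} by the method of smooth approximations.
For hypergraphs, we know of no proof other than that of~\cite{MNP}.

Several of our ideas come from earlier work. Treating $\ell$-sets of variables as
new variables is the reduction of Bodirsky and Mottet~\cite{BM}. From~\cite{MNP} we
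take the use of a binary injection whose behaviour depends on an external order,
the relaxation to equality constraints, and the idea of inspecting an unsolvable
block of equations. Lemmas~\ref{lem:collapse} and~\ref{lem:meet} play the part of
the lemmas on deterministic orbits there, and Section~\ref{sec:width} is a
shorter form of the absorption argument given there. On the side of hardness, the
familiar obstacle is that a polymorphism might imitate different projections in
different places; see Bodirsky and Bodor~\cite{BB}. The operations in
Lemma~\ref{lem:stars} are close in spirit to the cut-homotopies of Barsukov,
Feller, Hadek and Perinti~\cite{BFHP}. Switchings appear in Thomas's description of
the reducts of random hypergraphs~\cite{Thomas}, which we do not use. The Ramsey
argument in Proposition~\ref{prop:nohom} follows an idea of Barto, Kompatscher,
Ol\v s\'ak, Van Pham and Pinsker~\cite{BKOPP}.

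\subsection{What is new in the proofs}

For an injective linear symmetry, the algorithm of~\cite{MNP} maintains local
consistency, a subdirectness condition and an irreducibility condition modelled on
Zhuk's. It adds constraints along the way, and these have to be proved invariant
under the polymorphisms. Our algorithm only identifies variables. If the linear
system describing the injective solutions is unsolvable, we restrict it to a
minimal unsolvable set of unknowns. Two lemmas then show how to read off a pair of
variables that are equal in every solution.

The hardness proof of~\cite{MNP} passes to a model-complete core, compares two
clones of canonical functions, applies a loop lemma, and analyses a weakly
commutative polymorphism on independent substructures. We replace these steps by
one statement about hypergraphs, Proposition~\ref{prop:rigid}. Its proof confines a
counterexample, one vertex at a time, to the hyperedges through a finite set. The
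free order is what finds the next vertex. The classification of problems solvable
by local consistency, a by-product of~\cite{MNP}, is not treated here.

\subsection{Organisation of the article}

Section~\ref{sec:prelim} fixes notation and lists the general results that we
cite. Theorem~\ref{thm:algo} is proved in Section~\ref{sec:algo}.
Section~\ref{sec:dichotomy} proves Theorem~\ref{thm:dichotomy}, except for the hard
case, which is the subject of Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraphs and orders}

Throughout, $\ell\geq3$ and $\cK$ has arbitrarily large members. The class $\cK$ is
\emph{finitely bounded}: there is $b\geq\ell$ such that a finite hypergraph is in
$\cK$ if and only if its induced subhypergraphs on at most $b$ vertices are. We
also assume that $\oK$ is an amalgamation class, or equivalently that $\cK$ is a
strong amalgamation class~\cite[Section~5]{KPT}. The limit of $\oK$ is then an
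expansion $(\sH,<)$ of $\sH$. The \emph{ordered type} of a tuple is its orbit under
$\Aut(\sH,<)$. Homogeneity gives the following.
\begin{itemize}
\item[(H1)] Automorphisms of $\sH$ can put a finite set into any prescribed order.
\item[(H2)] The ordered type of a tuple with fewer than $\ell$ distinct entries is
determined by how its entries compare under $<$. In particular, $\Aut(\sH)$ is
$2$-transitive.
\end{itemize}

We identify a hypergraph on a set $V$ with a vector over $\ZZ$ indexed by the set
$\binom V\ell$ of $\ell$-subsets of $V$. For $g\colon V\to H$, let $\hat g(e)$ be
$1$ if $g(e)$ is a hyperedge, and $0$ otherwise.

The class $\oK$ is \emph{Ramsey} if for all finite substructures $X,Y$ of $(\sH,<)$
and every colouring of the copies of $X$ with finitely many colours, there is a
copy of $Y$ in which all copies of $X$ have the same colour.

\subsection{Instances and width}

Let $\sA$ be a first-order reduct of $\sH$ in a finite signature. We add the full
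relation $H^b$ to $\sA$, which changes neither its polymorphisms nor the complexity
of its CSP. Let $d$ be the largest arity of a relation of $\sA$. A
\emph{constraint} with \emph{scope} $U=\{u_1,\dots,u_k\}$ is a set
\[
C=\{g\in H^U \mid (g(u_1),\dots,g(u_k))\in R\},
\]
where $R$ is a relation of $\sA$ and the $u_i$ need not be distinct. An
\emph{instance} $\cI$ consists of a finite set $V$ of variables and constraints
with scopes in $V$. We always include the constraints $H^U$ with $1\leq|U|\leq b$.

Put $\hat C=\{\hat g\mid g\in C\text{ injective}\}$. By homogeneity, an injective
$g\in H^U$ belongs to $C$ if and only if $\hat g\in\hat C$. The Boolean instance
$\hat\cI$ has the variables $\binom V\ell$ and the constraints $\hat C$ for $C$ in
$\cI$. Since $\cK$ is finitely bounded, the solutions of $\hat\cI$ are exactly the
hypergraphs $\hat s$ of injective solutions $s$ of $\cI$. The same holds for
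countably infinite instances. In particular, it holds for the power $\sA^n$, viewed
as an instance whose solutions are the $n$-ary polymorphisms of $\sA$.

For local consistency we also allow arbitrary sets of maps as constraints. An
instance $\cJ$ with the same variables as $\cI$ \emph{refines} $\cI$ if every
constraint of $\cI$ contains a constraint of $\cJ$ with the same scope. It is
\emph{non-trivial} if none of its constraints is empty. It is
\emph{$(m,n)$-minimal} if any $n$ variables lie in a common scope, and any two
constraints have the same projection onto every tuple of at most $m$ of their
common variables. The \emph{$(m,n)$-minimality algorithm} adds the constraints
$H^U$ with $|U|\leq n$ and repeats the replacement
\begin{equation}\label{eq:prune}
C_1\ \longmapsto\ \{g\in C_1\mid g(\mathbf v)\in\proj_{\mathbf v}(C_2)\},
\end{equation}
for tuples $\mathbf v$ of at most $m$ common variables, until nothing changes. Each
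constraint remains a union of boundedly many orbits of $\Aut(\sH)$, so this takes
polynomial time. The solutions are unchanged, and the constraints remain invariant
under polymorphisms.

The problem $\CSPinj(\sA)$ is obtained from $\CSP(\sA)$ by restricting all
constraints to their injective members. If it has \emph{bounded width}, then there
are $2\leq m\leq n$ such that
\begin{itemize}
\item[(W)] an instance of $\CSP(\sA)$ has a solution whenever it has a non-trivial
$(m,n)$-minimal refinement whose constraints consist of injective maps.
\end{itemize}
This is the only consequence of bounded width that we use.

\subsection{Polymorphisms}

The set of polymorphisms of $\sA$ is denoted by $\Pol(\sA)$. An operation $f$ on
$H$ is \emph{canonical} if the ordered type of $f(\mathbf a_1,\dots,\mathbf a_n)$
depends only on the ordered types of the tuples $\mathbf a_i$. An \emph{injective
linear symmetry} is a canonical injective ternary polymorphism $\mu$ such that for
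all $\mathbf a,\mathbf b\in I$, the tuples $\mu(\mathbf a,\mathbf a,\mathbf b)$,
$\mu(\mathbf a,\mathbf b,\mathbf a)$ and $\mu(\mathbf b,\mathbf a,\mathbf a)$ lie in
the $\Aut(\sH)$-orbit of $\mathbf b$.

The notation $I\trianglelefteq_{\sA}H^\ell$ means that some binary $f\in\Pol(\sA)$
satisfies $f(I,H^\ell)\cup f(H^\ell,I)\subseteq I$. Such an $f$ is injective,
because any two distinct elements of $H$ occur in a tuple from $I$.

A \emph{minion homomorphism} $\Pol(\sA)\to\Projs$ amounts to a choice of a
coordinate $\xi(f)$ of each polymorphism $f$ such that the operation
$(u_1,\dots,u_m)\mapsto f(u_{\sigma(1)},\dots,u_{\sigma(n)})$ receives the
coordinate $\sigma(\xi(f))$. It is \emph{uniformly continuous} if for each arity
there is a finite set $F$ such that $\xi(f)$ depends only on $f|_F$.

Finally, $\Bool$ denotes the clone of all Boolean functions that preserve every set
$\hat C$ when applied coordinatewise. The \emph{Schaefer operations} are the two
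constants, $\vee$, $\wedge$, majority, and the minority $x+y+z$.

\subsection{Results used from the literature}

The following general facts are all that we cite in the proofs, apart from
Ramsey's theorem and basic Fra\"iss\'e theory.
\begin{itemize}
\item[(F1)] A Boolean clone without Schaefer operations contains only projections
and negated projections~\cite{Post}.
\item[(F2)] A Boolean instance whose constraints are preserved by a constant,
$\vee$, $\wedge$ or majority has a solution if it has a non-trivial $(2,3)$-minimal
refinement~\cite{FV,JCC}.
\item[(F3)] Let $\Gamma$ be the pointwise stabiliser of a finite set in the
automorphism group of a homogeneous ordered Ramsey structure. Every continuous
action of $\Gamma$ on a non-empty compact Hausdorff space has a fixed
point~\cite{KPT,BPT}.
\item[(F4)] If $\oK$ is Ramsey, then so is the class of finite linearly ordered
sets carrying $n$ hypergraphs from $\cK$. This follows by induction on $n$
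from~\cite[Proposition~1.6]{Bod}.
\item[(F5)] If $\oK$ is Ramsey and $\sA$ has an injective binary polymorphism, then
it has one that is also canonical~\cite{BPT}.
\item[(F6)] Consider a countably infinite $\omega$-categorical structure with a
$2$-transitive automorphism group and no constant endomorphism. If one of its
polymorphisms depends on at least two variables, then it has an injective binary
polymorphism~\cite[Section~4.2]{BJP}.
\item[(F7)] If there is a uniformly continuous minion homomorphism
$\Pol(\sA)\to\Projs$, then $\CSP(\sA)$ is NP-hard~\cite{BOP}.
\end{itemize}

\section{Two Polynomial-Time Algorithms}\label{sec:algo}

The two cases of Theorem~\ref{thm:algo} are treated separately. The Ramsey property
is not assumed in this section.

\subsection{The linear case}

\begin{proposition}\label{prop:linear}
Suppose that $\Bool$ contains the minority. Suppose also that $\sA$ has a canonical
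injective binary polymorphism $p$ such that, for increasing
$\mathbf a,\mathbf b\in I$, whether $p(\mathbf a,\mathbf b)\in E$ depends only on
$\mathbf a$. Then $\CSP(\sA)$ is in P.
\end{proposition}

Assume these hypotheses, and let $\cI$ be an instance with variables $V$. Every
$\hat C$ is empty or an affine space over $\ZZ$, so $\hat\cI$ is a system of linear
equations.

Call an equivalence relation $\theta$ on $V$ \emph{admissible} if each constraint
$C$ of $\cI$ has a member $g_C$ whose kernel is the restriction of $\theta$ to the
scope of $C$. The family $(g_C)$ is a \emph{witness} for $\theta$. The kernel of
any solution is admissible.

\begin{lemma}\label{lem:least}
Given an equivalence relation $\kappa$ on a subset of $V$, one can in polynomial
time either compute the least admissible relation $\theta_\kappa$ containing
$\kappa$, or find that no admissible relation contains $\kappa$.
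\end{lemma}

\begin{proof}
Since $\ker p(g,g')=\ker g\cap\ker g'$, the kernels of the members of a constraint
are closed under intersection. Start with the equivalence relation $\theta$ on $V$
generated by $\kappa$. Suppose that a constraint with scope $U$ has no member with
kernel $\theta|_U$. If none of its kernels contains $\theta|_U$, report failure.
Otherwise, join the least such kernel to $\theta$ and repeat. Each round merges
classes, and $\theta$ stays below every admissible relation containing $\kappa$.
\end{proof}

A \emph{solution on} a set $S\subseteq\binom V\ell$ is a vector in $\ZZ^S$ that, for
each constraint $C$, agrees with some member of $\hat C$ on their common
coordinates. An \emph{obstruction} is an inclusion-minimal set on which there is no
solution.

For the next two lemmas, assume that every $\hat C$ is non-empty and that $S$ is an
obstruction. Then $S\neq\emptyset$, and $\sH$ has both hyperedges and
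non-hyperedges. We say that $\theta$ \emph{collapses} an $\ell$-set if it relates
two distinct elements of it, and that it collapses $S$ if it collapses every
$e\in S$. A witness $(g_C)$ is \emph{coherent} if for each $e\in S$, the value
$\hat g_C(e)$ is the same for all $C$ whose scope contains $e$.

\begin{lemma}\label{lem:collapse}
Let $\theta'\subseteq\theta$ be admissible relations that agree on some $e_0\in S$.
If $\theta$ has a coherent witness, then $\theta'$ collapses $S$.
\end{lemma}

\begin{proof}
Order $V$ linearly so that the classes of both relations are intervals, and list
all $\ell$-sets increasingly. Let $\eta\in\{\theta,\theta'\}$, and let $(g_C)$ be a
witness for $\eta$, chosen coherent if $\eta=\theta$. By (H1), we may assume that
every $g_C$ is non-decreasing.

For an $\ell$-set $e$ in the scope of $C$, define $\phi_{C,e}\colon\ZZ\to\ZZ$ as
follows. Given $t\in\ZZ$, take an increasing $\mathbf b\in I$ that is a hyperedge
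exactly if $t=1$, and let $\phi_{C,e}(t)=1$ exactly if $p(g_C(e),\mathbf b)\in E$.
As $p$ is canonical, $\phi_{C,e}$ is well defined and depends only on the ordered
type of $g_C(e)$. Let $\phi_C$ apply these functions coordinatewise. It maps
$\hat C$ into itself: every $z\in\hat C$ equals $\hat h$ for an increasing $h\in C$,
and $p(g_C,h)$ is an injective member of $C$ with hypergraph $\phi_C(z)$.

If $\eta$ does not collapse $e$, then $\phi_{C,e}$ is constant by the hypothesis on
$p$. If it does, then $\phi_{C,e}$ is determined by $\eta|_e$, by (H2). Thus,
whether $\phi_{C,e}$ is constant depends only on $\eta|_e$. Let $T_\eta$ be the set
of those $e\in S$ for which it is constant. For the other $e\in S$ it is a
translation of $\ZZ$. Hence, for $z,z'\in\hat C$, the vector
\[
z+\phi_C(z)+\phi_C(z')\in\hat C
\]
agrees with $z$ on $T_\eta$ and with $z'$ on $S\setminus T_\eta$. A solution on
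$T_\eta$ and a solution on $S\setminus T_\eta$ would therefore combine to a solution
on $S$. By the minimality of $S$, we have $T_\eta=\emptyset$ or $T_\eta=S$.

For $\eta=\theta$ and $e\in S$, coherence makes $\phi_{C,e}$ independent of $C$. If
$T_\theta=S$, the constant values of these functions would form a solution on $S$.
So $T_\theta=\emptyset$. Since $\theta$ and $\theta'$ agree on $e_0$, we get
$e_0\notin T_{\theta'}$, and so $T_{\theta'}=\emptyset$. In particular, $\theta'$
collapses $S$.
\end{proof}

\begin{lemma}\label{lem:meet}
If two admissible relations $\theta_1,\theta_2$ collapse $S$, then
$\theta_1\cap\theta_2$ is admissible and collapses $S$.
\end{lemma}

\begin{proof}
For $i=1,2$, choose a linear order on $V$ in which the classes of $\theta_i$ are
intervals, and a witness $(g^i_C)$ that is non-decreasing for this order. For
$e\in S$, the ordered type of $g^i_C(e)$ is independent of $C$, by (H2). As $p$ is
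canonical, the maps $p(g^1_C,g^2_C)$ form a coherent witness for
$\theta_1\cap\theta_2$. Apply Lemma~\ref{lem:collapse} with
$\theta'=\theta=\theta_1\cap\theta_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
To \emph{contract} an equivalence relation on $V$ is to identify the variables in
each of its classes. The algorithm is as follows.
\begin{enumerate}
\item Compute the least admissible relation. If there is none, reject. If it is not
equality, contract it and restart.
\item If $\hat\cI$ has a solution, accept. Otherwise, compute an obstruction $S$ and
pick $e_0\in S$.
\item Compute $\theta_\kappa$ for every equivalence relation $\kappa$ on $e_0$. Let
$\Theta$ consist of those that exist and collapse $S$. If $\Theta=\emptyset$, reject.
Otherwise, contract $\bigcap\Theta$ and restart.
\end{enumerate}
Step~1 loses no solutions, and after it every $\hat C$ is non-empty. Step~2 accepts
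only if $\cI$ has an injective solution. An obstruction is found by deleting
elements of $\binom V\ell$ for as long as there is no solution on the remaining set.
Each test is a Gaussian elimination, since projections of affine spaces are affine.

Suppose that Step~3 is reached and that $s$ is a solution. The restrictions of $s$
form a coherent witness for $\ker s$. Let $\kappa$ be the restriction of $\ker s$
to $e_0$. Then $\theta_\kappa$ exists, is contained in $\ker s$, and agrees with it
on $e_0$. By Lemma~\ref{lem:collapse}, $\theta_\kappa\in\Theta$. Hence
$\Theta\neq\emptyset$ and $\bigcap\Theta\subseteq\ker s$, so Step~3 loses no
solutions either.

By Lemma~\ref{lem:meet}, $\bigcap\Theta$ collapses $e_0$. Every restart therefore
lowers the number of variables, and the running time is polynomial.
\end{proof}

\subsection{The case of bounded width}\label{sec:width}

\begin{proposition}\label{prop:width}
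If $\sA$ has an injective binary polymorphism $f$ and satisfies \textup{(W)}, then
$\CSP(\sA)$ is in P.
\end{proposition}

\begin{proof}
Run the $(m,n)$-minimality algorithm, and reject if a constraint becomes empty. If
the projection onto two distinct variables is contained in equality, identify them
and restart. Otherwise accept. We have to show that acceptance is correct.

Let $\cJ$ be the final $(m,n)$-minimal instance. Each of its constraints $C$
separates every pair of variables in its scope. Combining separating maps with $f$
shows that the set $C'$ of injective members of $C$ is non-empty. Moreover,
\begin{equation}\label{eq:absorb}
f(C',C)\cup f(C,C')\subseteq C'.
\end{equation}
Now apply the replacements~\eqref{eq:prune} to the sets $C'$. We claim that they
remain non-empty and keep satisfying~\eqref{eq:absorb}. Consider a step that prunes
$C_1'$ by means of $C_2'$, and recall that
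$\proj_{\mathbf v}(C_1)=\proj_{\mathbf v}(C_2)$. Choose $g\in C_1'$, and $h\in C_1$
with $h(\mathbf v)\in\proj_{\mathbf v}(C_2')$. By~\eqref{eq:absorb} for $C_1$ and
$C_2$, the map $f(g,h)$ belongs to $C_1'$ and survives the step. For the same
reason, if $g\in C_1'$ survives and $h\in C_1$ is arbitrary, then $f(g,h)$ and
$f(h,g)$ survive. This proves the claim.

The process ends with a non-trivial $(m,n)$-minimal refinement consisting of
injective maps. By (W), there is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Since $I\trianglelefteq_{\sA}H^\ell$, there is an injective binary polymorphism, so
the case of bounded width is Proposition~\ref{prop:width}. Let $\mu$ be an
injective linear symmetry. Among any three increasing tuples from $I$, two have the
same ordered type. As $\mu$ is canonical, it follows that for increasing
$g_1,g_2,g_3$, the hypergraph of $\mu(g_1,g_2,g_3)$ is
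$\hat g_1+\hat g_2+\hat g_3$. By (H1), the minority belongs to $\Bool$, and
Proposition~\ref{prop:linear} applies with $p(u,v)=\mu(u,v,v)$.
\end{proof}

\section{Proof of the Dichotomy}\label{sec:dichotomy}

\begin{center}
\fbox{\textbf{From now on, $\oK$ is assumed to be Ramsey.}}
\end{center}

The two cases of Theorem~\ref{thm:dichotomy} are separated by the following
condition.
\begin{itemize}
\item[(T)] Either $\sA$ has a constant endomorphism, or $\sA$ has an injective binary
polymorphism and $\Bool$ contains a Schaefer operation.
\end{itemize}

\subsection{The tractable side}

\begin{proposition}\label{prop:tractable}
If \textup{(T)} holds, then $\CSP(\sA)$ is in P.
\end{proposition}

\begin{proof}
With a constant endomorphism, every instance without an empty constraint has a
solution. Otherwise, (F5) gives a canonical injective binary polymorphism $p$.

Suppose that $\Bool$ contains a Schaefer operation other than the minority. A
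non-trivial $(2\ell,3\ell)$-minimal refinement of $\cI$ by injective maps yields,
through $g\mapsto\hat g$, a non-trivial $(2,3)$-minimal refinement of $\hat\cI$. By
(F2), property (W) holds, and Proposition~\ref{prop:width} applies.

Suppose now that the minority is the only Schaefer operation in $\Bool$. On
increasing tuples from $I$, the operation $p$ acts as a binary Boolean function,
which belongs to $\Bool$ by (H1). A binary Boolean function that depends on both
variables either has a constant diagonal, or is $\vee$, $\wedge$ or the negation of
one of these. In each case it generates a constant, $\vee$ or $\wedge$. So our
function depends on at most one variable. After exchanging the arguments of $p$ if
necessary, Proposition~\ref{prop:linear} applies.
\end{proof}

\begin{proposition}\label{prop:nohom}
If \textup{(T)} holds, then there is no uniformly continuous minion homomorphism
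$\xi\colon\Pol(\sA)\to\Projs$.
\end{proposition}

\begin{proof}
A constant binary polymorphism is unchanged by exchanging its arguments, which
rules out $\xi$. In the other case of (T), there are an injective ternary
polymorphism $q$ and a totally symmetric ternary $\sigma\in\Bool$. Let $\rho$ be the
cyclic shift of $H^3$. The maps $q,q\rho,q\rho^2$ are injective solutions of $\sA^3$.
Applying $\sigma$ to their hypergraphs gives a $\rho$-invariant hypergraph $z$ on
$H^3$ that satisfies $\hat C$ for every constraint $C$ of $\sA^3$.

Give the triples $(u,u,v)$, $(u,v,u)$ and $(v,u,u)$ the key $(u,v)$. Order $H^3$
linearly so that triples with different keys compare as their keys do
lexicographically. Let $f$ embed $z$, with this order, into $(\sH,<)$. Then $f$ is a
polymorphism, and the three injections
\[
f_1(u,v)=f(u,u,v),\qquad f_2(u,v)=f(u,v,u),\qquad f_3(u,v)=f(v,u,u)
\]
induce the same ordered hypergraph on $H^2$.

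Suppose that $\xi$ exists, and that a finite set $F\subseteq H^2$ determines it on
binary operations. For $\gamma\in\Aut(\sH,<)$, give the copy $\gamma f_1(F)$ of
$f_1(F)$ the colour $\xi(\gamma f_1)$. This is well defined, since finite ordered
structures are rigid. By the Ramsey property, there is $\delta\in\Aut(\sH,<)$ such
that all copies inside $\delta(f_1(F)\cup f_2(F)\cup f_3(F))$ have the same colour.
On $F$, each $f_j$ agrees with some $\gamma f_1$, so
$\xi(\delta f_1)=\xi(\delta f_2)=\xi(\delta f_3)$. But $\xi(\delta f_j)=2$ for
exactly one $j$, whichever coordinate $\xi(\delta f)$ is. This is a contradiction.
\end{proof}

\subsection{Completing the proof}

The converse is proved in Section~\ref{sec:hard}.

\begin{proposition}\label{prop:hard}
If \textup{(T)} fails, then there is a uniformly continuous minion homomorphism
$\Pol(\sA)\to\Projs$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
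The problem $\CSP(\sA)$ is in NP, since one can guess the kernel of a solution and
the hypergraph on its classes. By
Propositions~\ref{prop:tractable}--\ref{prop:hard} and (F7), item~(1) holds if (T)
does, and item~(2) holds otherwise.

It remains to decide (T) from quantifier-free definitions of the relations of $\sA$.
A constant endomorphism exists if and only if every non-empty relation contains the
constant tuples. Up to renaming there are finitely many sets $\hat C$, so the
Schaefer operations can be tested directly. Finally, the hypergraph of a canonical
binary injection is given by a finite table, with one bit for each pair of ordered
types of $\ell$-tuples. By (F5), an injective binary polymorphism exists if and only
if some such table defines a hypergraph on $H^2$ that satisfies $\hat C$ for all
constraints $C$ of $\sA^2$. For a given table, this is a condition on the finitely
many pairs of ordered types of $d$-tuples.
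\end{proof}

\section{The Hard Case}\label{sec:hard}

Fix $n\geq1$. Let $(\sD,<)$, with $\sD=(D;x_1,\dots,x_n)$, be the Fra\"iss\'e limit
of the class of finite linearly ordered sets carrying $n$ hypergraphs from $\cK$. It
is Ramsey by (F4), and $\sD$ is the limit of the corresponding unordered class.
Since amalgamation is strong and all orders are allowed, we have:
\begin{itemize}
\item[(D)] every type in $\sD$ of a new point over a finite set is realised in every
non-empty open interval.
\end{itemize}
By back-and-forth, for every finite $F\subseteq D$ and every non-empty open interval
$J$ there is an isomorphism from $\sD$ onto its substructure on $F\cup J$ that fixes
$F$ pointwise.

For finite $M\subseteq D$, let $\Gamma_M$ be the pointwise stabiliser of $M$ in
$\Aut(\sD,<)$, and let $D_M$ be the set of points greater than all elements of $M$.

\subsection{Invariant preorders}

For a total preorder $\preceq$, we write $\prec$ for its strict part and $\simeq$
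for its ties. It is \emph{full} if all elements are tied.

\begin{lemma}\label{lem:points}
Let $P\subseteq D_M$ be an orbit of $\Gamma_M$. Every $\Gamma_M$-invariant total
preorder $\preceq$ on $P$ is $\leq$, $\geq$, or full.
\end{lemma}

\begin{proof}
Give a pair $u<v$ from $P$ the sign $+$, $0$ or $-$ according as $u\prec v$,
$u\simeq v$ or $u\succ v$. The points $u,v$ have the same type over $M$, and
hyperedges are symmetric. So exchanging $u$ and $v$ is an automorphism of the
substructure of $\sD$ on $M\cup\{u,v\}$. By homogeneity, the sign is therefore
determined by the isomorphism type over $M$ of this \emph{unordered} substructure.
By (D), any three points of $P$ can thus be put into any order without changing the
signs of their pairs.

Suppose that two pairs of a triangle have signs $s$ and $s'\in\{s,0\}$. Put their
common point in the middle. Transitivity then gives the third pair the sign $s$.
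This excludes the sign patterns $(s,s,t)$ with $t\neq s$, and $(+,0,-)$. So pairs
with a common point have the same sign, and hence all pairs do.
\end{proof}

\begin{lemma}\label{lem:sets}
Let $O$ be a $\Gamma_M$-orbit of finite subsets of $D_M$, and let $\preceq$ be a
$\Gamma_M$-invariant total preorder on $O$ that is not full. Let $J$ be a non-empty
open interval with both endpoints in $D_M$. Then there is $A\in O$ such that
$A\prec B$ for all $B\in O$ with $B\subseteq J$.
\end{lemma}

\begin{proof}
Suppose not. By (D), elements of $\Gamma_M$ map $J$ into any non-empty open interval
$J'\subseteq D_M$. Hence
\begin{equation}\label{eq:coinitial}
\text{for every such $J'$ and every $A\in O$, some $B\in O$ satisfies $B\subseteq J'$
and $B\preceq A$.}
\end{equation}
For an initial segment $X$ of a member of $O$, let
\[
\up X=\{B\in O\mid A\preceq B\text{ for some $A\in O$ with initial segment $X$}\}.
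\]
We show by induction on $|X|$ that $\up X=O$. For $X\in O$ this says that every
member of $O$ is least, which is the desired contradiction.

The case $X=\emptyset$ is clear. Let $X\notin O$ satisfy $\up X=O$. The points $v$
that follow $X$ in members of $O$ form an orbit $P\subseteq D_{M\cup X}$ of
$\Gamma_{M\cup X}$. For $v\in P$, put $O_v=\up(X\cup\{v\})$. These sets are upward
closed, so they form a chain under inclusion, and their union is $O$. By
Lemma~\ref{lem:points}, $O_v$ is constant or strictly monotone in $v$. If it is
constant, the induction step is complete.

Suppose that it is strictly monotone, and fix $v\in P$. As $P$ has no endpoints,
$O_v\neq O$. By~\eqref{eq:coinitial}, there is $B\in O\setminus O_v$ that is
contained in $D_{M\cup X}$ and lies entirely on the side of $v$ on which the sets
get smaller. We have $B\in O_u$ for some $u\in P$, which must lie on the other side
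of $v$. By (D), an element of $\Gamma_{M\cup X\cup B}$ moves $u$ to a point $u'$
between $v$ and $B$. Then $B\in O_{u'}\subseteq O_v$, a contradiction.
\end{proof}

\subsection{Switchings}

In this subsection and the next, we assume that \emph{$\Bool$ contains no Schaefer
operation}.

A hypergraph $c$ on a set $V$ is a \emph{switching} if
$\hat C+c|_U\subseteq\hat C$ for every constraint $C$ with scope $U\subseteq V$.
Switchings are closed under sums, restrictions and renaming of vertices. Whether $c$
is a switching is determined by its restrictions to sets of at most $d$ vertices.
The \emph{star} of a set $M$ consists of the $\ell$-sets containing $M$.

\begin{lemma}\label{lem:switch}
\begin{enumerate}
\item If $i\neq j$, then $x_i+x_j$ is not a switching on any cofinite subset of $D$.
\item Let $M\subseteq D$ be finite and $w\in D\setminus M$. Every switching on
$D\setminus\{w\}$ that vanishes outside the star of $M$ extends to a switching on $D$
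that vanishes outside the star of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, the sum of any two members of $\cK$ on a common vertex set would be a
switching. Every non-empty $\hat C$ would then contain all members of $\cK$ on its
scope. By Ramsey's theorem, $\cK$ contains all complete or all edgeless
hypergraphs, so $\Bool$ would contain a constant.

(2) For finite $F$ with $M\subseteq F\subseteq D\setminus\{w\}$, extend the switching
from $F$ to $F\cup\{w\}$ by letting $w$ imitate any vertex outside $F\cup\{w\}$. The
claim follows by compactness.
\end{proof}

Let $\pi_i$ be the $i$th $n$-ary Boolean projection. For an $n$-ary Boolean function
$\psi$ and a set $M$, let $[\psi,\pi_i]_M$ be the operation on hypergraphs that
applies $\psi$ on the star of $M$ and $\pi_i$ on all other $\ell$-sets.

\begin{lemma}\label{lem:stars}
Let $0\leq k\leq\ell$. Suppose that $[\psi,\pi_i]_M$ preserves $\hat C$ for every
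constraint $C$ and every $k$-subset $M$ of its scope. Then $\psi=\pi_j+\varepsilon$
for some $j$ and some $\varepsilon\in\ZZ$, and $j=i$ if $k\geq1$.
\end{lemma}

\begin{proof}
If $k=0$, then $\psi\in\Bool$ and (F1) applies. Let $k\geq1$, and put
$\delta(t)=\psi(t,\dots,t)$. If $\delta$ were constant, applying it on all stars in
turn would show that a constant belongs to $\Bool$. So $\delta$ is a translation of
$\ZZ$. The function $\delta\circ\psi$ is idempotent and satisfies the hypothesis
again, and we have to show that it is $\pi_i$.

Suppose that it differs from $\pi_i$ at $(t_1,\dots,t_n)$. Substitute $s$ for the
variables at the positions $j$ with $t_j=t_i$, and $t$ for the others. This gives an
idempotent binary function $\chi(s,t)$ different from $s$, so it is $s\vee t$,
$s\wedge t$ or $t$. Each $\hat C$ is preserved by applying $\chi$ on the star of a
$k$-set and keeping the first argument elsewhere.

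If $\chi$ is $\vee$ or $\wedge$, doing this for all stars in turn shows that
$\chi\in\Bool$. Let $\chi(s,t)=t$, let $z,z'\in\hat C$, and let $e$ be an $\ell$-set
in the scope of $C$. Starting from $z'$, reset the values outside the star of $M$ to
those of $z$, for all $k$-subsets $M$ of $e$ in turn. These stars intersect in
$\{e\}$. The result is therefore a member of $\hat C$ that agrees with $z'$ on $e$ and
with $z$ elsewhere. Copying single coordinates in this way gives
$z\vee z'\in\hat C$, so $\vee\in\Bool$. Every case contradicts the assumption on
$\Bool$.
\end{proof}

\subsection{Rigidity}

Let $\cY$ be the set of hypergraphs $y$ on $D$ such that for every constraint $C$
with scope $U\subseteq D$,
\[
x_1|_U,\dots,x_n|_U\in\hat C\quad\Longrightarrow\quad y|_U\in\hat C.
\]
This set is compact in the product topology. It is closed under adding switchings,
and under pulling back along self-embeddings of $\sD$.

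Call $y$ \emph{tame} on $A\subseteq D$ if $y+x_j$ is a switching on $A$ for some $j$,
and \emph{wild} on $A$ otherwise. If $y$ is wild on $A$, then it is wild on a subset
of at most $nd$ points, since each $j$ is refuted by at most $d$ points.

\begin{proposition}\label{prop:rigid}
Every $y\in\cY$ is tame on $D$.
\end{proposition}

\begin{proof}
For finite $M\subseteq D$, let $\cY(M,i)$ be the set of those $y\in\cY$ that agree
with $x_i$ outside the star of $M$. Then $\cY(\emptyset,i)=\cY$, and
$\cY(M,i)=\{x_i\}$ if $|M|>\ell$. If the proposition fails, we can therefore choose
$M$ of maximal size such that some $\cZ=\cY(M,i)$ has a member that is wild on $D$.
We will enlarge $M$. Write $\Gamma=\Gamma_M$. The set $\cZ$ is compact, and closed
under pulling back along self-embeddings of $\sD$ that fix $M$ pointwise.

\smallskip
\emph{Step 1: every $\Gamma$-invariant $y\in\cZ$ is tame on $M\cup D_M$.}
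The $\Gamma$-orbit of an $\ell$-set $e$ with $M\subseteq e\subseteq M\cup D_M$ is
determined by $(x_1(e),\dots,x_n(e))$. On such sets we thus have
$y(e)=\psi(x_1(e),\dots,x_n(e))$ for a Boolean function $\psi$. On arguments that do
not occur, let $\psi$ agree with $\pi_i$.

We check the hypothesis of Lemma~\ref{lem:stars} for $k=|M|$. Let $C$ have scope $U$,
let $M'\subseteq U$ have size $k$, and let $z_1,\dots,z_n\in\hat C$. Suppose first that
$(U;z_1,\dots,z_n)$ embeds into $M\cup D_M$ with $M'$ going onto $M$. Then
$[\psi,\pi_i]_{M'}(z_1,\dots,z_n)$ is the pull-back of $y$, and it belongs to $\hat C$
because $y\in\cY$. By (D), the embedding can fail to exist only if $k=\ell$ and the
tuple $(z_j(M'))_j$ differs from $(x_j(M))_j$. In that case the operation returns
$z_i\in\hat C$.

The lemma now shows that on $M\cup D_M$, some $y+x_j$ equals $\varepsilon$ on the star
of $M$ and $0$ elsewhere. This hypergraph is a switching, since adding it to $z$ gives
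$[\psi,\pi_i]_M(z,\dots,z)$.

\smallskip
\emph{Step 2: an invariant preorder.}
Let $\cS$ be the set of all $A\subseteq D_M$ with $|A|\leq nd$ such that some member of
$\cZ$ is wild on $M\cup A$. It is a union of finitely many $\Gamma$-orbits. It is
non-empty, since by (D) an automorphism of $\sD$ fixing $M$ can move any finite subset
of $D\setminus M$ into $D_M$. Consider the total preorders $\preceq$ on $\cS$ with the
following property.
\begin{itemize}
\item[$(*)$] For every $A\in\cS$ there is $y_A\in\cZ$ that is wild on $M\cup B$ for all
$B\simeq A$, and tame on $M\cup B$ for all $B\succ A$.
\end{itemize}
Such a preorder exists. Indeed, take a sequence $y_1,y_2,\dots$ in $\cZ$ that contains,
for each $A\in\cS$, a term that is wild on $M\cup A$, and compare sets by the position
of the first such term. The set of preorders with $(*)$ is $\Gamma$-invariant, and it
is closed because $\cZ$ is compact. By (F3), it contains a $\Gamma$-invariant preorder
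$\preceq$.

This preorder is not full on any orbit $O\subseteq\cS$. Otherwise, the $y\in\cZ$ that
are wild on $M\cup B$ for all $B\in O$ would form a non-empty compact
$\Gamma$-invariant set. By (F3) this set would contain a fixed point, contrary to
Step~1.

\smallskip
\emph{Step 3: wildness at a single vertex.}
Fix a non-empty open interval $J$ with endpoints in $D_M$. Apply Lemma~\ref{lem:sets}
to each orbit in $\cS$, and let $A$ be a $\preceq$-least one of the finitely many
resulting sets. Then $A\prec B$ for all $B\in\cS$ inside $J$. By $(*)$ and the
definition of $\cS$, the hypergraph $y_A$ is tame on $M\cup B$ for all $B\subseteq J$
with $|B|\leq nd$. So it is tame on $M\cup J$, whereas it is wild on $M\cup A$.

Add the points of $A$ to $M\cup J$ one at a time. We find a finite $F\supseteq M$ and a
point $w\notin F\cup J$ such that $y_A$ is tame on $F\cup J$ and wild on
$F\cup\{w\}\cup J$. Pull $y_A$ back along an isomorphism from $\sD$ onto the latter set
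that fixes $F\cup\{w\}$. The result $y\in\cZ$ is wild on $D$ and tame on
$D\setminus\{w\}$.

Let $c=y+x_j$ be a switching on $D\setminus\{w\}$. If $M\neq\emptyset$, then $y=x_i$ on
$D\setminus M$, so $j=i$ by Lemma~\ref{lem:switch}(1). If $M=\emptyset$, then every
$\ell$-set is in the star of $M$. In both cases $y$ agrees with $x_j$ outside the star
of $M$, and $c$ vanishes there. Extend $c$ to $D$ by Lemma~\ref{lem:switch}(2). Then
$y+c\in\cY$ is wild on $D$, and it agrees with $x_j$ on every $\ell$-set that omits $w$
or does not contain $M$. Thus $y+c\in\cY(M\cup\{w\},j)$, contradicting the maximality of
$|M|$.
\end{proof}

\subsection{The minion homomorphism}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Since (T) fails, $\sA$ has no constant endomorphism. It follows that all polymorphisms
preserve $\neq$. Otherwise, by $2$-transitivity, some endomorphism of the form
$u\mapsto f(\alpha_1u,\dots,\alpha_nu)$ with $\alpha_j\in\Aut(\sH)$ would identify two
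points. Composing it repeatedly with automorphisms would send any finite set to a point,
and every non-empty relation of $\sA$ would contain the constant tuples.

Suppose that $\sA$ has no injective binary polymorphism. By (F6), every polymorphism $f$
is then an injective function of a single coordinate $\xi(f)$. This coordinate can be
read off from the values of $f$ on a two-element subset of $H$, so $\xi$ is the required
homomorphism.

Otherwise, $\Bool$ contains no Schaefer operation. Let $f\in\Pol(\sA)$ be $n$-ary. A
\emph{sample} is a tuple $\mathbf g=(g_1,\dots,g_n)$ of injective maps from a common
finite set into $H$. Say that $j$ is an \emph{index} of $\mathbf g$ for $f$ if
$\widehat{f(\mathbf g)}+\hat g_j$ is a switching.

Every sample has an index. To see this, identify its domain with a subset of $D$ on
which $x_j=\hat g_j$ for all $j$. Extend each $g_j$ to an embedding $h_j$ of $(D;x_j)$
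into $\sH$. Then $f(h_1,\dots,h_n)$ is injective, and its hypergraph belongs to $\cY$
because $f$ is a polymorphism. Proposition~\ref{prop:rigid} provides the index.

By Lemma~\ref{lem:switch}(1), we can fix for each $n$ a sample $\mathbf t$ such that no
$\hat t_i+\hat t_j$ with $i\neq j$ is a switching. This sample has exactly one index for
$f$, which we call $\xi(f)$. It depends only on the values of $f$ on a fixed finite set.

We claim that $\xi(f)$ is an index of every sample $\mathbf g$. Move $\mathbf t$ by an
automorphism of $\sH$ to a sample $\mathbf t'$ whose ranges avoid those of $\mathbf t$
and of $\mathbf g$. This sample also has exactly one index. Two samples with disjoint
ranges can be joined into one, so they share an index. Hence the index of $\mathbf t'$
is $\xi(f)$, and it is an index of $\mathbf g$.

Finally, let $f'(u_1,\dots,u_m)=f(u_{\sigma(1)},\dots,u_{\sigma(n)})$, and let
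$\mathbf t$ be the fixed sample for the arity $m$. By the claim, $\xi(f)$ is an index of
$(t_{\sigma(1)},\dots,t_{\sigma(n)})$ for $f$. This means that $\sigma(\xi(f))$ is an
index of $\mathbf t$ for $f'$, so $\xi(f')=\sigma(\xi(f))$. Thus $\xi$ is a uniformly
continuous minion homomorphism.
\end{proof}

\end{document}
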